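\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lemma}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{prop}[thm]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{\sc Definition}
\newtheorem{remark}[thm]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf{1}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\ls}{\mathsf{span}}

\title{A Short Proof of Hunt's Formula for $SU_q(N)$ and $U_q(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

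\begin{abstract}
We give a short, self-contained proof of the Hunt formula of Franz, Kula, Lindsay, and Skeide for $SU_q(N)$ and $U_q(N)$, including uniqueness, the decomposition along quantum subgroups, and the parametrization. The kernel of the counit is generated, as a left ideal, by elements that commute up to a scalar with a given diagonal entry of the defining matrix. This reduces the approximation of cocycles to the mean ergodic theorem. The same argument gives a Hunt formula for the $q$-deformation of every simply connected semisimple compact Lie group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Hunt \cite{Hun56}, the generator of a L\'evy process on a Lie group is the sum of a \hl{gaussian part}, made of derivatives of order at most two at the identity, and a \hl{jump part}. To evaluate the jump part on a function, one removes the constant and linear terms by a projection $\cP$ and integrates the remainder against the L\'evy measure.

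On a compact quantum group, the generators are Sch\"urmann's \hl{generating functionals} \cite{Sch93}. Each of them comes with a representation and a cocycle, and these always split into a gaussian and a completely non-gaussian summand. The functional itself need not split, as Franz, Gerhold, and Thom \cite{FGT15} showed. It does split when the non-gaussian cocycle is a limit of coboundaries, and this approximation is the substance of a quantum Hunt formula.

For $SU_q(2)$, the formula is due to Sch\"urmann and Skeide \cite{SS98}; see also Skeide \cite{Ske99}. Franz, Kula, Lindsay, and Skeide \cite{FKLS} proved that every generating functional on $SU_q(N)$ has a unique decomposition
$$
\psi~=~\psi_G+\psi_2+\ldots+\psi_N,
\qquad
\psi_n(b)~=~\lim_{m\to\infty}\langle f_{n,m},\pi_n(\cP b)f_{n,m}\rangle,
$$
where $\psi_G$ is gaussian, the representation $\pi_n$ lives on $SU_q(n)$, and $\pi_n(\U-u_{nn})$ is injective. They also parametrized all summands. Our purpose is to give a simpler proof of their result, which is stated in full as Theorem \ref{main}.

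The only earlier proof we know is that of \cite{FKLS}. It expresses a cocycle through its value at $u_{NN}$, and shows by induction that the components of the cocycle descend to the subgroups. It then approximates them using the resolvents $\pi(\U-pu_{NN})^{-1}$. The hard step concerns the entries $u_{jk}$ with $j,k<N$, whose commutators with the resolvent are controlled by a double power series.

We avoid these steps by changing the generators. A cocycle is a left module map on the kernel of the counit. So convergence need only be tested on generators of that kernel \emph{as a left ideal}. For this purpose the troublesome entries may be replaced by $2\times2$ quantum minors, and these commute with $a=u_{nn}$. Every generator $x$ then satisfies $xa=\lambda ax$ for a scalar $\lambda$, and the error of our approximation at $x$ is exactly
$$
\frac1m\sum_{s=0}^{m-1}\bigl(\lambda\pi(a)\bigr)^s\eta(x).
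$$
There is no induction on $N$ and no descent of cocycles. Of the relations involving adjoints we use only unitarity, and $U_q(N)$ is covered at the same time.

The averaging is borrowed from group cohomology, where a central element without fixed vectors forces reduced cohomology to vanish. That principle goes back to Guichardet \cite{Gui72}; see also Bader, Rosendal, and Sauer \cite{BRS14}. The computation with Ces\`aro means appears in Das and Tessera \cite[Proposition 3.3]{DT16}. That a quantum minor commutes with its entries is standard. From \cite{FKLS} we keep the choice of $a$, the decomposition of representations by fixed spaces, the identity \eqref{offdiag}, the norm $\|\bullet\|_\pi$, and the passage from cocycles to functionals. Our Ces\`aro means play the role of their resolvents, which are Abel means. Everything we keep is proved below.

Section \ref{prelim} fixes the notation and contains the key lemma. Section \ref{gauss} treats the gaussian part, Section \ref{decomp} the decomposition, and Section \ref{param} the parametrization, which completes the proof. Section \ref{Gq} is a supplement. It applies the key lemma to all simply connected semisimple compact Lie groups, addressing a problem posed in \cite[Section 7]{FKLS}. Section \ref{final} collects some remarks.

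\medskip\noindent
{\bf Conventions.} We fix $0<q<1$. A compact quantum group is identified with its Hopf $*$-algebra of matrix coefficients. Representations are unital $*$-representations on Hilbert spaces, and inner products are linear on the right. References to \cite{FKLS} are to the version of September 2020.

\section{Preliminaries}\label{prelim}

\subsection{Generating functionals and Sch\"urmann triples}

Let $\cG$ be a compact quantum group with counit $\e$. Write $K_1:=\ker\e$, and let $K_p$ be the span of the products of $p$ elements of $K_1$.

A \hl{generating functional} is a hermitian linear functional $\psi$ with $\psi(\U)=0$ and $\psi(x^*x)\ge0$ for $x\in K_1$. It is \hl{gaussian} if it vanishes on $K_3$, and a \hl{drift} if it vanishes on $K_2$. For generating functionals we write $\vp\le\psi$ if $\psi-\vp$ is generating. This relation is insensitive to drifts. If a sum of generating functionals is a drift, then so is each summand, by positivity and polarization.

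A \hl{cocycle} for a representation $\pi$ on $H$ is a linear map $\eta\colon K_1\to H$ with
$$
\eta(bx)~=~\pi(b)\eta(x)\qquad(b\in\cG,\ x\in K_1).
$$
If we put $\eta(\U):=0$, this is equivalent to the usual identity $\eta(bc)=\pi(b)\eta(c)+\eta(b)\e(c)$. The \hl{coboundary} of $f\in H$ is the cocycle $\eta_f(x):=\pi(x)f$. A cocycle is \hl{cyclic} if its range is dense. A generating functional $\psi$ completes $(\pi,\eta)$ to a \hl{Sch\"urmann triple} if
$$
\psi(x^*y)~=~\langle\eta(x),\eta(y)\rangle\qquad(x,y\in K_1).
$$
The GNS construction on $K_1$ gives every generating functional a triple with cyclic cocycle, unique up to unitary equivalence \cite[Section 2.3]{Sch93}. We call it \emph{the} triple of $\psi$. Its operators are bounded because $\cG$ is spanned by entries of unitary matrices.

Put $H_0:=\{f\in H\colon\pi(K_1)f=0\}$. The representation is \hl{gaussian} if $H_0=H$, and \hl{completely non-gaussian} if $H_0=\{0\}$. As $\psi(x^*yz)=\langle\eta(x),\pi(y)\eta(z)\rangle$ for $x,y,z\in K_1$, a generating functional is gaussian exactly when its representation is. We call it \hl{completely non-gaussian} when its representation is.

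\subsection{The quantum groups $SU_q(N)$ and $U_q(N)$}

We use the standard presentation; see Koelink \cite[Section 2]{Koe91}. The entries of $U=[u_{jk}]_{j,k=1}^N$ satisfy
\begin{subequations}\label{rel}
\begin{align}
u_{ij}u_{kj}&=qu_{kj}u_{ij},\quad u_{ji}u_{jk}=qu_{jk}u_{ji}&&(i<k),\label{rela}\\
[u_{ij},u_{kl}]&=0&&(i<k,\ j>l),\label{relb}\\
[u_{ij},u_{kl}]&=(q-q^{-1})u_{il}u_{kj}&&(i<k,\ j<l).\label{relc}
\end{align}
\end{subequations}
In the algebra so defined, the quantum determinant
$$
D~:=~\sum_{\sigma\in S_N}(-q)^{\operatorname{inv}(\sigma)}u_{1\sigma(1)}\cdots u_{N\sigma(N)}
$$
is central. Adjoining $D^{-1}$ gives $U_q(N)$, and imposing $D=\U$ gives $SU_q(N)$. The involution makes $U$ and $D$ unitary, so all $\pi(u_{jk})$ are contractions. The counit is given by $\e(u_{jk})=\delta_{jk}$. We treat both series together:
$$
\cG_N=SU_q(N),\ I=\{2,\ldots,N\}\qquad\text{or}\qquad\cG_N=U_q(N),\ I=\{1,\ldots,N\},
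$$
where $N\ge2$ and $N\ge1$, respectively.

If we substitute $u_{jk}=\delta_{jk}\U$ for $\max(j,k)>n$ in the presentation of $\cG_N$, what remains is the presentation of $\cG_n$. Here $SU_q(1)=\C$ and $U_q(0):=\C$. The quotient map $s_n\colon\cG_N\to\cG_n$ preserves involution and counit. A map \hl{lives on $\cG_n$} if it factors through $s_n$. By surjectivity, $\tilde\psi\circ s_n$ is generating if and only if $\tilde\psi$ is, and its triple is then the triple of $\tilde\psi$ composed with $s_n$.

\begin{lemma}\label{leftideal}
The elements $u_{jk}-\delta_{jk}\U$ generate $K_1$ as a left ideal.
\end{lemma}

\begin{proof}
Let $L\subset K_1$ be the left ideal they generate. The subalgebra $\C\U+L$ contains the entries of $U$ and of $U^*=\U_N-U^*(U-\U_N)$. So it is all of $\cG_N$, and $L=K_1$.
\end{proof}

Put $v_l:=\U-u_{ll}$. By \eqref{rela},
\begin{equation}\label{offdiag}
(\U-qu_{ll})u_{jk}~=~u_{jk}v_l\qquad(j\ne k,\ l=\max(j,k)).
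\end{equation}
For a cocycle $\eta$ we write $\|\eta\|^2:=\sum_{l=1}^N\|\eta(v_l)\|^2$.

\begin{lemma}
Every cocycle satisfies
\begin{equation}\label{est1}
(1-q)\|\eta(u_{jk})\|~\le~\|\pi(u_{jk})\eta(v_l)\|\qquad(j\ne k,\ l=\max(j,k)).
\end{equation}
Moreover, for each $x\in K_1$ there is a constant $C_x$, independent of $\eta$, with
\begin{equation}\label{est2}
\|\eta(x)\|~\le~C_x\|\eta\|.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{est1}, apply $\eta$ to \eqref{offdiag} and use $\|\pi(u_{ll})\|\le1$. The elements $x$ admitting a bound \eqref{est2} form a left ideal. It contains the generators of Lemma \ref{leftideal} by \eqref{est1}.
\end{proof}

\subsection{A key lemma}

We need the mean ergodic theorem in its simplest form: if a Hilbert space contraction $T$ has no nonzero fixed vector, then $\frac1m\sum_{s=0}^{m-1}T^s\to0$ strongly. (Indeed, $T^*f=f$ implies $\|Tf-f\|^2=\|Tf\|^2-\|f\|^2\le0$. So $\id-T$ has dense range, and on that range the sums telescope.) The following lemma holds for any $\cG$.

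\begin{lemma}\label{key}
Let $\eta$ be a cocycle for $\pi$, and let $a\in\cG$ satisfy $\e(a)=1$. Suppose that $X$ generates $K_1$ as a left ideal, and that for each $x\in X$ there is $b_x\in\cG$ such that
\begin{itemize}
\item $xa=b_xx$;
\item $\eta(x)=0$, or $\pi(b_x)$ is a contraction without nonzero fixed vectors.
\end{itemize}
Put $e_m:=\frac1m\sum_{s=0}^{m-1}a^s$ and $f_m:=\eta(\U-e_m)$. Then $\eta_{f_m}\to\eta$ pointwise.
\end{lemma}

\begin{proof}
For $x\in X$ we have $xa^s=b_x^sx$. Hence
$$
\eta(x)-\pi(x)f_m~=~\eta(xe_m)~=~\frac1m\sum_{s=0}^{m-1}\pi(b_x)^s\eta(x)~\longrightarrow~0.
$$
The elements $x\in K_1$ with $\pi(x)f_m\to\eta(x)$ form a left ideal, so they exhaust $K_1$.
\end{proof}

\section{Gaussian generating functionals}\label{gauss}

Equation \eqref{offdiag} can be written as $(1-q)u_{jk}=u_{jk}v_l-qv_lu_{jk}$. This shows first that $u_{jk}\in K_2$ for $j\ne k$, and then that $u_{jk}\in K_3$. So $K_3$ contains the ideal $J$ generated by the off-diagonal entries.

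Modulo $J$, the relations \eqref{rel} say only that the $u_{jj}$ commute, and $D$ becomes their product. Thus $\cG_N/J$ is the $*$-algebra of trigonometric polynomials in $\theta\in\R^I$. The quotient map $b\mapsto\hat b$ is given by $\hat u_{jj}=e^{i\theta_j}$, where $\theta_1:=-\theta_2-\ldots-\theta_N$ in the case of $SU_q(N)$. Since $J\subset K_3$, Taylor expansion in the functions $e^{i\theta_j}-1$ gives, for $p=1,2,3$,
\begin{equation}\label{jet}
b\in K_p\quad\Longleftrightarrow\quad\text{all derivatives of $\hat b$ of order $<p$ vanish at $0$.}
\end{equation}
Define hermitian functionals $\e'_j(b):=\partial_j\hat b(0)$ and $\e''_{jk}(b):=\partial_j\partial_k\hat b(0)$ for $j,k\in I$.

\begin{thm}\label{Gthm}
The gaussian generating functionals are exactly the functionals
\begin{equation}\label{Gform}
\psi~=~\sum_{j\in I}r_j\e'_j+\frac12\sum_{j,k\in I}r_{jk}\e''_{jk},
\end{equation}
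where the $r_j$ are real and $[r_{jk}]$ is a real symmetric positive semidefinite matrix. The coefficients are unique.
\end{thm}

\begin{proof}
By \eqref{jet}, the functionals $\e$, $\e'_j$, and $\e''_{jk}$ $(j\le k)$ form a basis of the dual of $\cG_N/K_3$. So the hermitian functionals vanishing on $\U$ and $K_3$ are those of the form \eqref{Gform}, with unique real coefficients satisfying $r_{jk}=r_{kj}$. For $x\in K_1$, the Leibniz rule gives
$$
\psi(x^*x)~=~\sum_{j,k\in I}r_{jk}\overline{\e'_j(x)}\e'_k(x),
$$
and $(\e'_j(x))_{j\in I}$ runs through $\C^I$.
\end{proof}

The elements $d_j:=(u_{jj}-u_{jj}^*)/2i$ have $\hat d_j=\sin\theta_j$. So \eqref{jet} also gives
$$
\cG_N~=~\ls\bigl(\{\U\}\cup\{d_j\colon j\in I\}\bigr)\oplus K_2.
$$
Let $\cP$ be the projection onto the second summand. It is hermitian because both summands are $*$-invariant. Also $s_n\circ\cP=\cP\circ s_n$, because $s_n$ maps each summand into its counterpart in $\cG_n$. We call a functional $\psi$ \hl{centred} if $\psi\circ\cP=\psi$. A centred functional is determined by its restriction to $K_2$.

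\section{Decomposition}\label{decomp}

\subsection{Decomposition of representations}

\begin{defi}
A representation $\pi$ of $\cG_N$ has \hl{type $n\in I$} if it lives on $\cG_n$ and $\pi(v_n)$ is injective. It has \hl{type $0$} if it is gaussian. A generating functional has type $n$ if its representation does.
\end{defi}

\begin{prop}\label{repdec}
Every representation of $\cG_N$ decomposes uniquely as $\pi=\pi_0\oplus\bigoplus_{n\in I}\pi_n$ with $\pi_n$ of type $n$. If $p_n$ denotes the projection onto the space $H_n$ of $\pi_n$, then every bounded intertwiner $C$ from $\pi$ to a representation $\pi'$ satisfies $Cp_n=p'_nC$.
\end{prop}

\begin{proof}
Put $F_n:=\bigcap_{l>n}\ker\pi(v_l)$, so that $F_0\subset\ldots\subset F_N=H$. Let $f\in F_n$. Applying \eqref{est1} to $\eta_f$, we get
\begin{equation}\label{block}
\pi(u_{jk})f~=~\delta_{jk}f\qquad(\max(j,k)>n).
\end{equation}
For $j,k\le n<l$, the commutator $[u_{jk},u_{ll}]=(q-q^{-1})u_{jl}u_{lk}$ therefore annihilates $f$, so that $\pi(u_{jk})f\in F_n$. Thus $F_n$ is invariant under all $u_{jk}$, and also under the central element $D^{-1}$. Hence it reduces $\pi$.

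By \eqref{block} and Lemma \ref{leftideal}, $F_0=H_0$. For $n\ge1$, the restriction of $\pi$ to $F_n$ lives on $\cG_n$ by \eqref{block}. In particular, $F_1=F_0$ in the case of $SU_q(N)$. As $F_{n-1}=F_n\cap\ker\pi(v_n)$, the spaces $H_n:=F_n\ominus F_{n-1}$ $(n\in I)$ give the required decomposition.

An intertwiner satisfies $CF_n\subset F'_n$ and $C^*F'_n\subset F_n$ for all $n$, whence $Cp_n=p'_nC$. For a representation of type $n$ our construction gives $p_n=\id$. So every subrepresentation of $\pi$ of type $n$ lies in $H_n$, which proves uniqueness.
\end{proof}

\subsection{Approximation of cocycles}

This is the central step.

\begin{thm}\label{approx}
Every cocycle for a completely non-gaussian representation of $\cG_N$ is the pointwise limit of a sequence of coboundaries.
\end{thm}

\begin{proof}
A cocycle $\eta$ is the direct sum of the cocycles $p_n\eta$. So we may assume that $\pi$ has type $n\in I$. Put $a:=u_{nn}$. Put $q_j:=q$ for $j<n$, and $q_j:=q^{-1}$ for $j>n$. Let $X\subset K_1$ consist of the following elements, where $j,k\ne n$:
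$$
\begin{array}{cll}
\text{(i)}&v_n,&\\[.5ex]
\text{(ii)}&u_{jn}\text{ and }u_{nj},&\\[.5ex]
\text{(iii)}&u_{jk}&\text{if }q_j\ne q_k,\\[.5ex]
\text{(iv)}&x_{jk}:=u_{jk}a-q_ju_{jn}u_{nk}-\delta_{jk}\U\quad&\text{if }q_j=q_k.
\end{array}
$$
In case (iv) we have $u_{jk}-\delta_{jk}\U=x_{jk}+u_{jk}v_n+q_ju_{jn}u_{nk}$. So $X$ generates $K_1$ as a left ideal, by Lemma \ref{leftideal}.

The elements (i), (iii), and (iv) commute with $a$. For (iii) this is \eqref{relb}. For (iv), put $w:=u_{jn}u_{nk}$. The relations \eqref{rel} give $[u_{jk},a]=(q_j-q_j^{-1})w$ and $aw=q_j^{-2}wa$, whence
$$
[x_{jk},a]~=~(q_j-q_j^{-1})wa-q_j(1-q_j^{-2})wa~=~0.
$$
For these elements we take $b_x=a$. The contraction $\pi(a)$ has no nonzero fixed vector, because $\pi(v_n)$ is injective.

The elements (ii) satisfy $xa=q_jax$ by \eqref{rela}, and we take $b_x=q_ja$. If $j<n$, then $\|\pi(b_x)\|\le q<1$. If $j>n$, then $\pi(x)=0$, so that $\eta(x)=0$ by \eqref{est1}. Hence Lemma \ref{key} applies.
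\end{proof}

\begin{cor}\label{NC}
Let $\eta$ be a cocycle for a completely non-gaussian representation $\pi$. There is a unique centred generating functional $\psi_\eta$ completing $(\pi,\eta)$ to a Sch\"urmann triple. Whenever $\eta_{f_m}\to\eta$ pointwise,
\begin{equation}\label{jump}
\psi_\eta(b)~=~\lim_{m\to\infty}\langle f_m,\pi(\cP b)f_m\rangle.
\end{equation}
If $\pi$ lives on $\cG_n$, then so does $\psi_\eta$.
\end{cor}

\begin{proof}
Theorem \ref{approx} provides such a sequence. For $x,y\in K_1$ we have
$$
\langle f_m,\pi(x^*y)f_m\rangle~=~\langle\eta_{f_m}(x),\eta_{f_m}(y)\rangle~\longrightarrow~\langle\eta(x),\eta(y)\rangle.
$$
So the limit \eqref{jump} exists and has the prescribed values on $K_2$. It is hermitian, centred, and zero at $\U$. Uniqueness holds because the values on $K_2$ are prescribed. The last assertion follows from \eqref{jump} and $s_n\circ\cP=\cP\circ s_n$.
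\end{proof}

\subsection{Decomposition of generating functionals}

Let $(\pi,\eta,\psi)$ be the triple of a generating functional $\psi$. Define
$$
\psi_n:=\psi_{p_n\eta}\quad(n\in I),\qquad
\psi_L:=\sum_{n\in I}\psi_n,\qquad
\psi_G=\psi_0:=\psi-\psi_L.
$$
Then $\psi_n(x^*y)=\langle p_n\eta(x),p_n\eta(y)\rangle$ for $x,y\in K_1$ and all $n\in\{0\}\cup I$. The cocycle $p_n\eta$ is cyclic for $\pi_n$, so $\psi_n$ is a generating functional of type $n$. In particular, $\psi_G$ is gaussian. Likewise, $\psi_L$ is completely non-gaussian, with cocycle $(\id-p_0)\eta$.

All statements about uniqueness and maximality come from one observation.

\begin{lemma}\label{mono}
If $\vp\le\psi$, then $\vp_n\le\psi_n$ for all $n\in\{0\}\cup I$.
\end{lemma}

\begin{proof}
Let $(\pi',\eta',\vp)$ be the triple of $\vp$. As $\|\eta'(x)\|\le\|\eta(x)\|$, the map $\eta(x)\mapsto\eta'(x)$ extends to a contractive intertwiner $C$. By Proposition \ref{repdec},
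$\vp_n(x^*x)=\|Cp_n\eta(x)\|^2\le\psi_n(x^*x)$ for $x\in K_1$.
\end{proof}

\begin{thm}\label{fundec}
Let $\psi$ be a generating functional on $\cG_N$.
\begin{enumerate}
\item Every gaussian $\vp\le\psi$ satisfies $\vp\le\psi_G$. Every completely non-gaussian $\vp\le\psi$ satisfies $\vp\le\psi_L$.
\item $\psi=\psi_G+\psi_L$ is the only decomposition into a gaussian and a centred completely non-gaussian generating functional.
\item $\psi=\psi_0+\sum_{n\in I}\psi_n$ is the only decomposition into generating functionals of the respective types in which the summands with $n\in I$ are centred.
\end{enumerate}
\end{thm}

\begin{proof}
Up to a drift, $\vp$ equals $\vp_n$ if it has type $n$, and equals $\vp_L$ if it is completely non-gaussian. So Lemma \ref{mono} gives (1). It also shows that each summand of a competing decomposition in (2) or (3) is $\le$ the corresponding summand of ours. The differences are generating functionals with sum $0$, hence drifts. The centred differences therefore vanish, and then so does the remaining one.
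\end{proof}

The types can also be described without representations. Following \cite{FKLS}, call $\psi$ \hl{irreductible} on $\cG_N$ if it is completely non-gaussian and every $\vp\le\psi$ living on $\cG_{N-1}$ is a drift.

\begin{cor}\label{irr}
For $n\in I$, the centred generating functionals of type $n$ are exactly the functionals $\tilde\psi\circ s_n$ with $\tilde\psi$ centred and irreductible on $\cG_n$.
\end{cor}

\begin{proof}
A centred functional of type $n$ lives on $\cG_n$ by Corollary \ref{NC}. Moreover, $\tilde\psi\circ s_n$ is centred of type $n$ if and only if $\tilde\psi$ is. So it suffices to show that, on $\cG_N$, irreductible means of type $N$.

Let $\psi$ be irreductible. Then $H_0=\{0\}$. For $n\in I$ with $n<N$, the functional $\psi_n\le\psi$ lives on $\cG_{N-1}$. So it is a drift, and $H_n=\{0\}$.

Conversely, let $\psi$ have type $N$, and let $\vp\le\psi$ live on $\cG_{N-1}$. The representation of $\vp$ annihilates $v_N$, so $\vp_N=0$. For $n<N$ we have $\vp_n\le\psi_n$, and $\psi_n$ is a drift. Hence $\vp$ is a drift.
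\end{proof}

\section{Parametrization of generating functionals}\label{param}

Let $\pi$ be completely non-gaussian. For $f\in H$ put
$$
\|f\|_\pi^2~:=~\sum_{l=1}^N\|\pi(\U-u_{ll})f\|^2~=~\|\eta_f\|^2.
$$
By \eqref{est2}, $\|f\|_\pi=0$ implies $f\in H_0=\{0\}$. So this is a norm. We write $H^\pi$ for the Hilbert space obtained by completing $H$ in it.

\begin{prop}\label{Hpi}
The map $f\mapsto\eta_f$ extends to an isometry from $H^\pi$ onto the space of all cocycles for $\pi$. For each $c\in K_2$ there is a unique bounded operator $c^{\pi^*}$ on $H^\pi$ with $\langle g,c^{\pi^*}f\rangle_\pi=\langle g,\pi(c)f\rangle$ for $f,g\in H$. Moreover,
\begin{equation}\label{Lform}
\psi_{\eta_f}(b)~=~\langle f,(\cP b)^{\pi^*}f\rangle_\pi\qquad(f\in H^\pi,\ b\in\cG_N).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{est2}, norm convergence of cocycles is the same as pointwise convergence, and a Cauchy sequence of cocycles converges pointwise to a cocycle. So the space of cocycles is complete. The coboundaries are dense in it by Theorem \ref{approx}, which proves the first assertion.

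For $x,y\in K_1$ and $f,g\in H$, estimate \eqref{est2} gives
$$
|\langle g,\pi(x^*y)f\rangle|~\le~C_xC_y\|g\|_\pi\|f\|_\pi.
$$
So the form $\langle g,\pi(c)f\rangle$ extends to a bounded form on $H^\pi$, and this defines $c^{\pi^*}$. Now \eqref{Lform} is \eqref{jump} for a sequence in $H$ converging to $f$ in $H^\pi$.
\end{proof}

We have arrived at the theorem of Franz, Kula, Lindsay, and Skeide.

\begin{thm}[Hunt's formula]\label{main}
Let $\cG_N$ be $SU_q(N)$ or $U_q(N)$.
\begin{enumerate}
\item Every generating functional on $\cG_N$ is uniquely a sum $\psi=\psi_G+\psi_L$ of a gaussian and a completely non-gaussian generating functional with $\psi_L\circ\cP=\psi_L$. Both summands are maximal, in the sense of Theorem \ref{fundec}(1).

\item Through \eqref{Gform}, the possible $\psi_G$ correspond bijectively to pairs consisting of a vector in $\R^I$ and a real positive semidefinite $I\times I$ matrix.

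\item The possible $\psi_L$ are exactly the functionals
$$
\psi_L(b)~=~\langle f,(\cP b)^{\pi^*}f\rangle_\pi,
$$
where $\pi$ is completely non-gaussian, $f\in H^\pi$, and $\eta_f$ is cyclic. Two such pairs $(\pi,f)$ give the same functional if and only if a unitary intertwines the representations and the cocycles.

\item Such a representation decomposes uniquely as $\pi=\bigoplus_{n\in I}\pi_n$, where $\pi_n$ lives on $\cG_n$ and $\pi_n(\U-u_{nn})$ is injective. Accordingly, $f=\bigoplus_{n\in I}f_n$ with $f_n\in H_n^{\pi_n}$, and
$$
\psi_L~=~\sum_{n\in I}\psi_n,\qquad\psi_n(b)~=~\langle f_n,(\cP b)^{\pi_n^*}f_n\rangle_{\pi_n}.
$$
This is the unique decomposition of $\psi_L$ into functionals $\psi_n=\tilde\psi_n\circ s_n$ with $\tilde\psi_n$ centred and irreductible on $\cG_n$. Each pair $(\pi_n,f_n)$ is unique in the sense of {\rm(3)}.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Theorem \ref{fundec}, and (2) is Theorem \ref{Gthm}. Part (3) follows from Corollary \ref{NC}, Proposition \ref{Hpi}, and the uniqueness of the cyclic triple. For (4), the spaces $H_n$ of Proposition \ref{repdec} reduce $\pi$, so they are also orthogonal for $\langle\bullet,\bullet\rangle_\pi$. Hence $H^\pi=\bigoplus_{n\in I}H_n^{\pi_n}$ and $\eta_{f_n}=p_n\eta_f$. Now use \eqref{Lform}, Theorem \ref{fundec}(3), and Corollary \ref{irr}.
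\end{proof}

\begin{remark}
In \cite{FKLS}, the projection and the norm for $U_q(N)$ are inherited from $SU_q(N+1)$. This makes no difference to (1)--(3). Their proofs work for any hermitian projection onto $K_2$ that annihilates $\U$, and the two norms are equivalent by \eqref{est2}. The decomposition (4) for $U_q(N)$ is indicated there in a remark.
\end{remark}

\section{The case of $G_q$}\label{Gq}

Let $G$ be a simply connected semisimple compact Lie group with fundamental weights $\omega_1,\ldots,\omega_r$. Let $G_q$ be its Drinfeld--Jimbo deformation, with the conventions of Neshveyev and Tuset \cite[Section 2]{NT12}. Franz, Freslon, and Skalski \cite[Theorem B]{FFS} showed that the gaussian functionals on $G_q$ live on the maximal torus. We now obtain the jump part as well.

For a dominant weight $\lambda$, consider the irreducible unitary module of \emph{lowest} weight $-\lambda$. Choose an orthonormal basis $\xi_0,\xi_1,\ldots$ in which $\xi_j$ has weight $-\lambda+\beta_j$. Here $\beta_0=0$, and the other $\beta_j$ are nonempty sums of simple roots. Let $u^\lambda_{jk}:=\langle\xi_j,\bullet\,\xi_k\rangle$ be the matrix coefficients, and put $a_\lambda:=u^\lambda_{00}$. We use four standard facts.
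\begin{enumerate}
\item[(F1)] $a_\lambda a_\mu=a_{\lambda+\mu}$.
\item[(F2)] $xa_\mu=q^{(\mu,\beta_j)}a_\mu x$ for $x=u^\lambda_{0j}$ and for $x=u^\lambda_{j0}$.
\item[(F3)] The elements $u^\lambda_{j0}$ generate $G_q$ as a $*$-algebra.
\item[(F4)] For each $\lambda$ there are $\rho_j>0$ with $\sum_j\rho_j(u^\lambda_{kj})^*u^\lambda_{lj}=\rho_k\delta_{kl}\U$.
\end{enumerate}

Fact (F1) holds because a tensor product of lowest weight vectors is a lowest weight vector. Fact (F2) comes from the $R$-matrix \cite[Section 2.6]{NT13}. It satisfies $\cR^*=\cR_{21}$, and acts on $\zeta\otimes\xi$ by $q^{(\operatorname{wt}\zeta,\operatorname{wt}\xi)}$ whenever $\zeta$ is a lowest weight vector and $\xi$ a weight vector. The two cases of (F2) are matrix entries of $\hat\Delta^{\rm op}=\cR\hat\Delta(\bullet)\cR^{-1}$ and of $\hat\Delta^{\rm op}=\cR_{21}^{-1}\hat\Delta(\bullet)\cR_{21}$, respectively.

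Fact (F3) is \cite[Corollary 2.4]{NT12} for the trivial subgroup, since the involution exchanges the columns of highest and of lowest weight. Fact (F4) is the unitarity of the conjugate corepresentation, written in a weight basis \cite[Sections 1.4 and 2.4]{NT13}.

\begin{lemma}\label{Gqideal}
The set $X$ of all $u^\lambda_{j0}-\delta_{j0}\U$ and $u^\lambda_{0j}-\delta_{j0}\U$ generates $K_1$ as a left ideal.
\end{lemma}

\begin{proof}
Let $L\subset K_1$ be the left ideal generated by $X$. By (F4),
$$
\rho_0\bigl(\delta_{k0}\U-(u^\lambda_{k0})^*\bigr)~=~\sum_j\rho_j(u^\lambda_{kj})^*(u^\lambda_{0j}-\delta_{j0}\U)~\in~L.
$$
So the subalgebra $\C\U+L$ contains the $u^\lambda_{k0}$ and their adjoints. By (F3), it is all of $G_q$.
\end{proof}

Now put $I:=\{1,\ldots,r\}$. Define $v_l$, $d_l$, $\|\eta\|$, and $\|f\|_\pi$ as before, with the elements $a_{\omega_l}$ $(l\in I)$ in place of the $u_{ll}$.

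\begin{thm}\label{Gqthm}
Parts {\rm(1)--(3)} of Theorem \ref{main} hold for $G_q$.
\end{thm}

\begin{proof}
\emph{The estimate.} Let $x=u^\lambda_{j0}$ or $x=u^\lambda_{0j}$ with $j\ne0$. Choose $l$ such that $c:=q^{(\omega_l,\beta_j)}<1$. By (F2), $(\U-ca_{\omega_l})x=xv_l$. As with \eqref{offdiag}, this gives $x\in K_3$ and $(1-c)\|\eta(x)\|\le\|\eta\|$. By (F1), the remaining elements $a_\lambda-\U$ of $X$ lie in the left ideal generated by the $v_l$. So \eqref{est2} holds, by Lemma \ref{Gqideal}.

\emph{The gaussian part.} Let $J\subset K_3$ be the $*$-ideal generated by the off-diagonal elements $x$ just considered. In $G_q/J$ the $a_{\omega_l}$ are commuting unitaries, and they generate by (F1) and (F3). Restriction to the maximal torus annihilates $J$ and maps them to a basis of the character group. So $G_q/J$ is the algebra of trigonometric polynomials, with $\hat a_{\omega_l}=e^{i\theta_l}$. Thus \eqref{jet}, Theorem \ref{Gthm}, and the construction of $\cP$ carry over.

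\emph{The approximation.} Let $\pi$ be completely non-gaussian, and put $a:=\frac1r\sum_la_{\omega_l}$. By strict convexity, a vector $f$ fixed by $\pi(a)$ is fixed by each of the contractions $\pi(a_{\omega_l})$. Then $\eta_f=0$ by \eqref{est2}, so $f=0$. The elements $a_\lambda-\U$ commute with $a$. By (F2), the other elements of $X$ satisfy $xa=b_xx$ with
$$
b_x~=~\frac1r\sum_{l=1}^rq^{(\omega_l,\beta_j)}a_{\omega_l},\qquad\|\pi(b_x)\|<1.
$$
By Lemma \ref{key}, every cocycle for $\pi$ is a pointwise limit of coboundaries.

\emph{Conclusion.} For any representation, $H_0$ is invariant because $K_1$ is an ideal, and bounded intertwiners respect $H=H_0\oplus H_0^\perp$. Use this decomposition in place of Proposition \ref{repdec}. Then the construction of $\psi_\eta$ in Corollary \ref{NC} and the proofs of Lemma \ref{mono}, Theorem \ref{fundec}(1)--(2), and Proposition \ref{Hpi} apply unchanged.
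\end{proof}

\section{Final remarks}\label{final}

\begin{enumerate}
\item Let $\pi$ be a representation of $\cG_N$ of type $N$. For $SU_q(N)$ with $N\ge3$, not every vector need occur as $\eta(v_N)$; see \cite[Section 5]{FKLS}. The minors in the proof of Theorem \ref{approx} identify the obstruction: \emph{a vector $\xi$ occurs if and only if $\pi(x_{jk})\xi\in\pi(v_N)H$ for all $j,k<N$.}

Necessity follows from $x_{jk}v_N=v_Nx_{jk}$. Conversely, suppose the condition holds. Since $\pi(\U-qa)$ is invertible, we can write $\pi(x)\xi=\pi(\U-b_x)\zeta_x$ for every $x\in X$, with $\zeta_{v_N}=\xi$. Define polynomials $g_m$ by $g_m(t)(1-t)=1-\frac1m\sum_{s<m}t^s$, and put $f_m:=\pi(g_m(a))\xi$. Then
$$
\pi(x)f_m~=~\pi\bigl(g_m(b_x)(\U-b_x)\bigr)\zeta_x~\longrightarrow~\zeta_x.
$$
So $\eta_{f_m}$ converges on $X$, hence on $K_1$, to a cocycle with $\eta(v_N)=\xi$. For $SU_q(2)$ the condition is empty, because $x_{11}=D-\U=0$. This agrees with \cite{SS98}.

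\item Sections \ref{prelim}--\ref{param} also work for $-1<q<0$, with $|q|$ in place of $q$ in the norm estimates. They do not cover $q=-1$, where \eqref{est1} is lost.

\item For $G_q$ we have not treated the finer decomposition in Theorem \ref{main}(4), nor groups that are not simply connected.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BRS14} U.~Bader, C.~Rosendal, and R.~Sauer, \emph{On the cohomology of weakly almost periodic group representations}, J. Topol. Anal. \textbf{6} (2014), 153--165.

\bibitem{DT16} K.~Das and R.~Tessera, \emph{Integrable measure equivalence and the central extension of surface groups}, arXiv:1405.2667.

\bibitem{FFS} U.~Franz, A.~Freslon, and A.~Skalski, \emph{Connectedness and Gaussian parts for compact quantum groups}, arXiv:2203.08030.

\bibitem{FGT15} U.~Franz, M.~Gerhold, and A.~Thom, \emph{On the L\'evy-Khinchin decomposition of generating functionals}, arXiv:1510.03292.

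\bibitem{FKLS} U.~Franz, A.~Kula, J.~M.~Lindsay, and M.~Skeide, \emph{Hunt's formula for $SU_q(N)$ and $U_q(N)$}, arXiv:2009.06323.

\bibitem{Gui72} A.~Guichardet, \emph{Sur la cohomologie des groupes topologiques II}, Bull. Sci. Math. \textbf{96} (1972), 305--332.

\bibitem{Hun56} G.~A.~Hunt, \emph{Semi-groups of measures on Lie groups}, Trans. Amer. Math. Soc. \textbf{81} (1956), 264--293.

\bibitem{Koe91} H.~T.~Koelink, \emph{On $*$-representations of the Hopf $*$-algebra associated with the quantum group $U_q(n)$}, Compositio Math. \textbf{77} (1991), 199--231.

\bibitem{NT12} S.~Neshveyev and L.~Tuset, \emph{Quantized algebras of functions on homogeneous spaces with Poisson stabilizers}, Comm. Math. Phys. \textbf{312} (2012), 223--250; arXiv:1103.4346.

\bibitem{NT13} S.~Neshveyev and L.~Tuset, \emph{Compact Quantum Groups and Their Representation Categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

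\bibitem{Sch93} M.~Sch\"urmann, \emph{White Noise on Bialgebras}, Lecture Notes in Math. 1544, Springer, 1993.

\bibitem{SS98} M.~Sch\"urmann and M.~Skeide, \emph{Infinitesimal generators on the quantum group $SU_q(2)$}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{1} (1998), 573--598.

\bibitem{Ske99} M.~Skeide, \emph{Hunt's formula for $SU_q(2)$ -- a unified view}, Open Syst. Inf. Dyn. \textbf{6} (1999), 1--27.

\end{thebibliography}

\end{document}
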